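# ONE-SIDED LARGE DEVIATION ASYMPTOTICS BY RANK-ONE APPROXIMATION

Claude

*Autonomous unpublished manuscript*

Let $F$ be a real-valued function of an aperiodic, positive Harris Markov chain on a general state space, with steady-state mean zero and sample means

$$\phi_n:=n^{-1}\sum_{k=0}^{n-1}F(\Phi(k)),\qquad n\ge 1.$$

Meyn (2006) obtained logarithmic and exact large deviation asymptotics for the lower tail of $\phi_n$ from a Lyapunov drift condition and a monotonicity condition. We give a short proof of his theorem. It uses only that $F$ is bounded below and that $\{F\le r\}$ is small for some $r>0$, and it has three steps:

1. For small $a<0$, a suitable power of the kernel $e^{aF(x)}P(x,dy)$ is close in norm to a projection of rank one. This follows from the ordinary ergodic theorems, with no rate of convergence.

2. That one estimate gives both a spectral gap and the slope at the origin of the limiting log moment generating function.

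3. The logarithmic and exact asymptotics then follow from Lévy's continuity theorem.

**1. Introduction.** Let $\boldsymbol\Phi=\{\Phi(k):k\ge0\}$ be a Markov chain on a space $\mathsf X$ with countably generated sigma-field $\mathcal B$. Its transition kernel is $P$ and its invariant distribution is $\pi$. For a measurable function $F:\mathsf X\to\mathbb R$ with $\pi(F)=0$, write

$$S_n:=\sum_{k=0}^{n-1}F(\Phi(k)),\qquad \phi_n:=S_n/n .$$

The main result of Meyn [13], Theorem 2.2, concerns functions that stay above their mean outside a sublevel set of a Lyapunov function. It asserts that $\mathsf P_x\{\phi_n\le c\}$ decays exponentially for $c<0$ near zero. In the nonlattice case it also gives an expansion of the type found by Bahadur and Ranga Rao [1]. The chain need not be geometrically ergodic, and $F$ need not have a second moment.

Since Nagaev [15], results of this kind have been approached through the *scaled kernels*

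$$P_z(x,dy):=e^{zF(x)}P(x,dy),\qquad P_z^nf(x)=\mathsf E_x[e^{zS_n}f(\Phi(n))].\tag{1}$$

The classical method treats $P_z$ as a small perturbation of a kernel $P$ that has a spectral gap; see [8]. Balaji and Meyn [2] treat near-monotone functions on countable spaces. Kontoyiannis and Meyn [11, 12] obtain exact asymptotics on general spaces under geometric or stronger drift conditions. Later criteria for a spectral gap of a scaled kernel assume a Doeblin-type bound [7], a Doeblin–Fortet inequality [9], or Lyapunov, minorization and local strong Feller conditions [5].

The proof in [13] works with resolvent and potential kernels. It first establishes a minorization that is uniform in the parameter and a Lyapunov criterion for a spectral gap. Five lemmas then construct and control the eigenfunction and its derivative, so that the slope of the eigenvalue at the origin can be identified. For the multiplicative ergodic theorem, strict convexity and the exact expansion, the reader is referred to [11, 12] and [4].

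The idea used here is visible in the stable $M/M/1$ queue, with $F$ the centered queue length. On bounded functions $P^n$ is never close to $1\otimes\pi$, because a queue that starts far out has not returned by time $n$. But such a path has $S_n$ of order at least $n$. If $a<0$ and $n$ is a large multiple of $1/|a|$, the weight $e^{aS_n}$ all but erases it. A path that does return early has time to reach equilibrium, and by the law of large numbers its weight hardly changes after the return. So $P_a^n$ is close to a kernel of the form $u(x)\pi(dy)$. Lemma 2.3 proves this in general, and it replaces all of the resolvent and potential theory.

To our knowledge that lemma is new. The remaining steps adapt known ideas, and are proved here in full. The route from a multiplicative ergodic theorem to exact asymptotics follows [11–13], as does the use of the twisted kernel to identify the variance. Lemma 2.5 is the usual nonarithmeticity argument [8], with a direct compactness step in place of Hennion's quasi-compactness theorem [7]. The final smoothing device is from Breiman [3], Chapter 10. Only textbook results are quoted without proof.

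Section 2 states the theorem. The rank-one approximation is in Section 2.1, its spectral consequences are in Sections 2.2 and 2.3, and the proof is completed in Section 2.4. Section 3 concludes.

**2. Asymptotics for the lower tail.** As in [13], the chain is taken to be aperiodic and positive Harris recurrent. For each $x\in\mathsf X$ and each $\pi$-integrable $F$ with $\pi(F)=0$, we then have

$$\|P^k(x,\cdot)-\pi\|\to0\qquad\text{and}\qquad S_k/k\to0\quad\mathsf P_x\text{-a.s.}\tag{2}$$

([14], Theorems 13.0.1 and 17.1.7). The symbol $\|\cdot\|$ denotes the supremum norm on the space $L_\infty$ of bounded measurable complex functions. It also denotes the induced norms on measures and on operators. We write $u\otimes\mu$ for the operator $f\mapsto\mu(f)u$, and

$$C_F(r):=\{x:F(x)\le r\},\qquad \tau_A:=\min\{k\ge0:\Phi(k)\in A\}.$$

A set $C$ is *small* if $P^m(x,\cdot)\ge\varepsilon\nu$ for all $x\in C$, for some $m\ge1$, $\varepsilon>0$ and probability measure $\nu$. A measurable function $F$ is called:

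*Degenerate* if, for some measurable $H:\mathsf X\to\mathbb R$, we have $F(\Phi(0))=H(\Phi(1))-H(\Phi(0))$ a.s. under $\mathsf P_\pi$.

*Lattice* if its values lie in $d+p\mathbb Z$ for some $d\in\mathbb R$ and $p>0$.

*Strongly nonlattice* if there is no lattice function $F_\ell$ for which $F-F_\ell$ is degenerate.

The first definition is printed in [13] with $F$ and $H$ interchanged. This must be a misprint: take i.i.d. fair bits $\xi_k$, with $\Phi(k)=(\xi_k,\xi_{k+1})$ and $F(\Phi(k))=\xi_{k+1}-\xi_k$. This $F$ would count as nondegenerate, yet $|S_n|\le1$ and the theorem would fail.

Our hypothesis on $F$ is

$$\pi(F)=0,\qquad \inf F>-\infty,\qquad C_F(r)\text{ is small for some }r>0.\tag{M}$$

The next proposition shows that it is implied by the hypotheses of [13], Theorem 2.2.

PROPOSITION 2.1. *Suppose that*

$$PV\le V-W+b\,\mathbb I_C,\tag{V3}$$

*where $V:\mathsf X\to(0,\infty)$, $W:\mathsf X\to[1,\infty)$, $0\le b<\infty$ and $C$ is small. Suppose also that $|F|/W$ is bounded, $\pi(F)=0$, and $C_F(r)\subset C_V(r_0)$ for some $r>0$, $r_0<\infty$. Then* (M) *holds.*

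PROOF. By (V3), $W\le V+b$. So $F$ is bounded on $C_F(r)$, and hence is bounded below on $\mathsf X$.

By (V3) again, $V(\Phi(k\wedge\tau_C))+k\wedge\tau_C$ is a supermartingale, so $\mathsf E_x[\tau_C]\le V(x)$. Thus $\mathsf P_x\{\tau_C\le2r_0\}\ge\frac12$ on $C_F(r)$. A set from which a small set is reached in bounded time, with probability bounded away from zero, is petite. For an irreducible aperiodic chain every petite set is small. (See [14], Proposition 5.5.4 and Theorem 5.5.7.) □

THEOREM 2.2. *Suppose that $F$ is nondegenerate and satisfies* (M). *Then there exist $\bar c_0<0$ and an analytic, strictly convex, decreasing function $I:(\bar c_0,0)\to(0,\infty)$, with $I(0-)=0$, such that for each $c\in(\bar c_0,0)$:*

(i) *For every $x\in\mathsf X$ and $c_0\in[-\infty,c)$,*

$$\lim_{n\to\infty}n^{-1}\log\mathsf P_x\{c_0<\phi_n<c\}=\lim_{n\to\infty}n^{-1}\log\mathsf P_x\{c_0\le\phi_n\le c\}=-I(c).$$

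(ii) *If $F$ is strongly nonlattice, there is a bounded function $g_c:\mathsf X\to(0,\infty)$ such that, for every $x\in\mathsf X$,*

$$\mathsf P_x\{\phi_n\le c\}\sim\frac{g_c(x)}{\sqrt{2\pi n}}\,e^{-nI(c)},\qquad n\to\infty.$$

Since $I$ is decreasing, part (i) is the large deviation principle for intervals as formulated in [13]. Letting $c\uparrow0$ also covers intervals with endpoints $c_0<0\le c_1$, for which both limits are zero. By Proposition 2.1, Theorem 2.2 therefore contains Meyn's theorem.

2.1. *Scaled kernels.* Condition (M) is in force from now on, and $K:=-\inf F\ge0$. The quantity $\sup_{v\ge-K}(1+v^2)|e^{zv}|$ is locally bounded on the half-plane $\operatorname{Re}z<0$. Hence on this half-plane $P_z$ is a bounded operator on $L_\infty$, and $z\mapsto P_z$ is analytic in norm.

LEMMA 2.3. *Fix $t\ge12/r$, and for $a<0$ put $n=\lceil t/|a|\rceil$. For each $a<0$ sufficiently close to zero there is a measurable $u:\mathsf X\to[0,2]$ with $\pi(u)=1$ and*

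$$\|P_a^n-u\otimes\pi\|<\tfrac1{15}.$$

PROOF. By (2), the functions

$$\varepsilon_n(x):=\sup_{k\ge n/2}\|P^k(x,\cdot)-\pi\|+\mathsf E_x\Big[1\wedge\max_{k\le n}|S_k|/n\Big]$$

tend to zero pointwise. They are measurable because $\mathcal B$ is countably generated. Egorov's theorem gives a set $A$ with $\pi(A)\ge0.99$ and $\bar\varepsilon_n:=\sup_A\varepsilon_n\to0$.

Let $N$ be the number of times $k<\tau_A$ at which $\Phi(k)\in C_F(r)$. Since $C_F(r)$ is small, and $\nu P^k(A)\to\pi(A)$ for any probability measure $\nu$, there are $\ell\ge1$ and $\delta>0$ with $P^\ell(x,A)\ge\delta$ on $C_F(r)$. The strong Markov property, applied at every $\ell$th visit to $C_F(r)$, gives $\mathsf P_x\{N>j\ell\}\le(1-\delta)^j$. Hence $\mathsf E_x[N]\le\ell/\delta$ for all $x\in\mathsf X$.

Now take $-1\le a<0$, so that $t\le|a|n\le t+1$, and define

$$\tau:=\tau_A\wedge n,\qquad U:=\max(S_\tau,r\tau),\qquad w(x):=\mathsf E_x[e^{aU}].$$

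We first replace the weight $e^{aS_n}$ by $e^{aU}$, which is known at time $\tau$. Since $F\ge r-(K+r)\mathbb I_{C_F(r)}$, we have $0\le U-S_\tau\le(K+r)N$. Since $\Phi(\tau)\in A$ whenever $\tau<n$, we have $\mathsf E_x[1\wedge|S_n-S_\tau|/n]\le\bar\varepsilon_n$. Both $aS_n$ and $aU$ are at most $K(t+1)$. So, with $b_t:=(t+1)e^{K(t+1)}$,

$$\mathsf E_x|e^{aS_n}-e^{aU}|\le b_t\,\mathsf E_x\Big[1\wedge\frac{|S_n-U|}{n}\Big]\le b_t\Big(\bar\varepsilon_n+\frac{(K+r)\ell}{\delta n}\Big).\tag{3}$$

Next, for $\|f\|\le1$ the strong Markov property gives

$$\big|\mathsf E_x[e^{aU}f(\Phi(n))]-w(x)\pi(f)\big|\le\mathsf E_x\big[e^{aU}|P^{n-\tau}f(\Phi(\tau))-\pi(f)|\big]\le\bar\varepsilon_n+2e^{-6}.\tag{4}$$

Indeed, if $\tau\le n/2$ then $\Phi(\tau)\in A$ and $e^{aU}\le1$. If $\tau>n/2$ then $e^{aU}\le e^{ar\tau}\le e^{-rt/2}\le e^{-6}$.

Finally, $0\le w\le1$, and $w=1$ on $A$. Therefore $u:=w/\pi(w)$ satisfies $\|u-w\|\le1/99$. The bounds (3) and (4) are uniform in $x$, and $n\to\infty$ as $a\uparrow0$. Hence

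$$\limsup_{a\uparrow0}\|P_a^n-u\otimes\pi\|\le2e^{-6}+\tfrac1{99}<\tfrac1{15}.\qquad\square$$

2.2. *Multiplicative ergodic theorem.* We use two standard facts about bounded operators on a complex Banach space; see Kato [10], Sections III.6.4, IV.3.4 and VII.1.3.

(P1) Let $\Gamma$ be a circle. On the set of operators $Q$ whose spectrum misses $\Gamma$, the Riesz projection $(2\pi i)^{-1}\oint_\Gamma(\zeta-Q)^{-1}d\zeta$ has locally constant rank. It commutes with every operator that commutes with $Q$. The spectra of $Q$ on its range and on its null space are the parts of the spectrum inside and outside $\Gamma$, respectively.

(P2) Suppose that $z\mapsto Q_z$ is analytic near $a$, and that $\lambda^{-k}Q_a^k$ converges in norm to a rank-one projection. Then on a neighborhood of $a$ there are nonzero scalars $\lambda_z$ and rank-one projections $\Pi_z$, both analytic in $z$, with $\lambda_a=\lambda$ and $\sup_z\|\lambda_z^{-k}Q_z^k-\Pi_z\|=O(\rho^k)$ for some $\rho<1$.

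THEOREM 2.4. *There exists $\bar a<0$ such that:*

(i) *For each $a\in(\bar a,0)$ there are a number $\lambda_a=e^{\Lambda(a)}>0$, a bounded function $h_a:\mathsf X\to(0,\infty)$ and a probability measure $\mu_a$, with $\pi\ll\mu_a$ and $\mu_a(h_a)=1$, such that*

$$\|\lambda_a^{-k}P_a^k-h_a\otimes\mu_a\|\to0,\qquad k\to\infty.\tag{5}$$

*In particular, $P_ah_a=\lambda_ah_a$ and $\mu_aP_a=\lambda_a\mu_a$.*

(ii) *The maps $\Lambda$ and $a\mapsto h_a\in L_\infty$ extend analytically to a complex neighborhood of each point of $(\bar a,0)$. On that neighborhood, for some $\rho<1$ and uniformly in $z$ and $x$,*

$$\mathsf E_x[e^{zS_k}]=e^{k\Lambda(z)}\big(h_z(x)+O(\rho^k)\big).\tag{6}$$

(iii) *If $F$ is nondegenerate, then $\Lambda''>0$ on $(\bar a,0)$, and $\Lambda(0-)=\Lambda'(0-)=0$.*

PROOF. (i) Choose $\bar a$ so that Lemma 2.3, with $t=12/r$, applies on $(\bar a,0)$. The projection $\Pi:=u\otimes\pi$ has norm at most 2. For $\zeta$ outside the open discs of radius $\frac13$ about $0$ and $1$,

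$$\|(\zeta-\Pi)^{-1}\|=\Big\|\frac{\Pi}{\zeta-1}+\frac{1-\Pi}{\zeta}\Big\|\le6+9=15.$$

By the Neumann series, every operator on the segment from $\Pi$ to $P_a^n$ has its spectrum in these two discs. By (P1), the Riesz projection $\Pi_a$ of $P_a^n$ for the disc about $1$ has rank one and commutes with $P_a$. On its range $P_a$ acts as a scalar $\lambda$, with

$$|\lambda^n-1|<\tfrac13.\tag{7}$$

On its null space $P_a$ has spectral radius at most $3^{-1/n}<|\lambda|$. Hence $\lambda^{-k}P_a^k\to\Pi_a$ in norm.

The function $h:=\Pi_a1$ is not identically zero, because $\|P_a^k1\|=\|P_a^k\|$. Where $h(x)\ne0$ we have $\lambda=\lim_kP_a^{k+1}1(x)/P_a^k1(x)$, so $\lambda>0$. Thus $\Pi_a$ is a norm limit of positive kernels, and is itself a positive kernel. Being a rank-one projection, it equals $h\otimes\mu$, where $h\ge0$ and $\mu$ is a probability measure with $\mu(h)=1$.

If $\pi(h)=0$, then $\lambda^n\|h\|=\|(P_a^n-\Pi)h\|\le\|h\|/15$, contrary to (7). So $\pi(h)>0$. The measures $P_a^k(x,\cdot)$ and $P^k(x,\cdot)$ have the same null sets, and $P^kh(x)\to\pi(h)$. Taking $k$ large gives $h(x)=\lambda^{-k}P_a^kh(x)>0$ for each $x$. Similarly, $\mu(B)=0$ implies $\mu P_a^k(B)=0$ for all $k$, and hence $\pi(B)=\lim_k\mu P^k(B)=0$.

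(ii) Apply (P2) to $P_z$, and set $\Lambda(z)=\log\lambda_z$ and $h_z=\Pi_z1$. Then (6) follows from (1). For real $z$ these agree with the objects in (i), since $\lambda^{-k}P_z^k$ can have a nonzero limit for only one $\lambda$.

(iii) Fix $a$, omit the subscript, and let primes denote derivatives in $a$. The *twisted kernel*

$$\check P(x,dy):=\frac{P_a(x,dy)h(y)}{\lambda h(x)}=\frac{P(x,dy)h(y)}{Ph(x)}\tag{8}$$

is a Markov kernel with invariant distribution $\check\pi:=h\mu$. Put $G:=h'/h$ and $J:=h''/h$. Then $J\in L_1(\check\pi)$, since $h''$ is bounded.

Also $G\in L_2(\check\pi)$, by Glaeser's inequality [6], whose proof is as follows. Taylor's theorem gives constants $M,s_0>0$ with $0\le h_{a+s}\le h+sh'+Ms^2$ for $|s|\le s_0$. Enlarge $M$ so that $\|h'\|\le2Ms_0$, and take $s=-h'(x)/(2M)$. This gives $G^2h\le4M$.

Differentiating the identity $\log Ph_a=\Lambda(a)-aF+\log h_a$ once and twice gives

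$$\check PG=\Lambda'-F+G,\qquad \check PJ-(\check PG)^2=\Lambda''+J-G^2.$$

Integrate the second equation against $\check\pi$ to obtain

$$\Lambda''=\check\pi(G^2)-\check\pi\big((\check PG)^2\big)=\iint\check\pi(dx)\check P(x,dy)\,[G(y)-\check PG(x)]^2.$$

Suppose this vanishes. Since $h>0$ and $\pi\ll\mu$, the first equation then gives

$$F(\Phi(0))=\Lambda'+G(\Phi(0))-G(\Phi(1))\qquad\mathsf P_\pi\text{-a.s.}$$

Summing shows that $S_k/k\to\Lambda'$ in $\mathsf P_\pi$-probability. So $\Lambda'=0$ by (2), and $F$ is degenerate. This contradiction proves $\Lambda''>0$.

Now take any $t\ge12/r$. For $a$ close enough to zero, the proof of (7) applies with $n=\lceil t/|a|\rceil$. It produces the same $\lambda_a$, namely the spectral radius of $P_a$. Hence $|\Lambda(a)|\le1/n\le|a|/t$. As $t$ is arbitrary, $\Lambda(a)=o(|a|)$. By convexity $\Lambda'(a)$ lies between the slopes of the chords over $[2a,a]$ and $[a,a/2]$, so $\Lambda'(a)\to0$ as $a\uparrow0$. □

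2.3. *Nonlattice functions.* The following lemma is needed only for the exact asymptotics.

LEMMA 2.5. *Suppose that $F$ is strongly nonlattice and $a\in(\bar a,0)$. Then $\lambda_a^{-k}\|P_{a+i\omega}^k\|\to0$ geometrically fast, uniformly for $\omega$ in compact subsets of $\mathbb R\setminus\{0\}$.*

PROOF. Write $\lambda,h,\mu$ for $\lambda_a,h_a,\mu_a$. It suffices to show that $P_{a+i\omega}$ has spectral radius less than $\lambda$ for each $\omega\neq0$. Indeed, a bound $\|P_{a+i\omega}^k\|<\frac12\lambda^k$ persists for nearby $\omega$, and uniformity follows by compactness.

Suppose that this fails for some $\omega\ne0$. Since $|P_{a+i\omega}^kf|\le P_a^k|f|$, the spectral radius equals $\lambda$. A boundary point of the spectrum is an approximate eigenvalue. So there are $\zeta\in\mathbb C$ and $f_j\in L_\infty$ with

$$|\zeta|=\|f_j\|=1,\qquad\|Tf_j-f_j\|\to0,\qquad\text{where }T:=(\zeta\lambda)^{-1}P_{a+i\omega}.$$

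Then $\|T^kf_j-f_j\|\to0$ for each $k$. Let $\eta_k$ denote the norm in (5), so that

$$|T^kf|\le\mu(|f|)\,h+\eta_k\|f\|,\qquad f\in L_\infty.\tag{9}$$

The space $L_1(\mu)$ is separable. By weak-$*$ compactness we may therefore assume that $\mu(pf_j)$ converges for each $p\in L_1(\mu)$. By (9), the part of $T^k(x,\cdot)$ that is singular to $\mu$ has total variation at most $\eta_k$. Hence, for every $x$ and $k$,

$$\limsup_{j,l\to\infty}|f_j(x)-f_l(x)|=\limsup_{j,l\to\infty}|T^k(f_j-f_l)(x)|\le2\eta_k.$$

So $f_j$ converges pointwise to a function $f$, and $Tf=f$ by bounded convergence.

Applying (9) to $f_j$ and letting $j\to\infty$ gives $1\le\mu(|f|)\|h\|+\eta_k$. Thus $\mu(|f|)>0$, and we rescale $f$ so that $\mu(|f|)=1=\mu(h)$. Applying (9) to $f$ and letting $k\to\infty$ gives $|f|\le h$. Therefore $|f|=h$ a.e. $[\mu]$, and hence a.e. $[\pi]$.

Write $f=|f|e^{i\omega H}$, with $H:\mathsf X\to[0,2\pi/|\omega|)$ measurable. Since $\pi$ is invariant, for $\pi$-a.e. $x$ the measure $P(x,\cdot)$ is concentrated on $\{|f|=h\}$. In terms of (8), the equation $Tf=f$ then reads

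$$\int\check P(x,dy)\,e^{i\omega[F(x)+H(y)-H(x)]}=\zeta\qquad\text{for }\pi\text{-a.e. }x.$$

Because $|\zeta|=1$, the integrand equals $\zeta$ for $P(x,\cdot)$-a.e. $y$. This determines $H(y)$ from $x$, so $H(\Phi(1))=PH(\Phi(0))$ a.s. under $\mathsf P_\pi$.

Consequently $F_\ell:=F+PH-H$ satisfies $e^{i\omega F_\ell}=\zeta$ a.e. $[\pi]$, and $F-F_\ell$ is degenerate. After a change on a $\pi$-null set, $F_\ell$ is lattice. This contradicts the assumption on $F$. □

2.4. *Proof of Theorem* 2.2. Moving $\bar a$ toward zero if necessary, we may assume that $\bar c_0:=\Lambda'(\bar a+)$ is finite. By Theorem 2.4, $\Lambda'$ is an increasing analytic diffeomorphism of $(\bar a,0)$ onto $(\bar c_0,0)$. For $c=\Lambda'(a)$ define

$$I(c):=ca-\Lambda(a).$$

This function is analytic, with $I'(c)=a<0$, $I''(c)=1/\Lambda''(a)>0$ and $I(0-)=0$. In particular $I>0$.

Fix $x$ and $c=\Lambda'(a)$, and put $\sigma:=\sqrt{\Lambda''(a)}$. Define finite measures on $\mathbb R$ by

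$$m_n(B):=e^{-n\Lambda(a)}\mathsf E_x\big[e^{aS_n}\mathbb I\{S_n-nc\in B\}\big].$$

Then

$$\mathsf P_x\{S_n-nc\in B\}=e^{-nI(c)}\int_Be^{|a|y}\,m_n(dy).\tag{10}$$

The Fourier transform of $m_n$ is $\widehat m_n(\omega)=e^{-n\Lambda(a)-in\omega c}P^n_{a+i\omega}1(x)$. Combine (6) with the expansion

$$\Lambda(a+i\omega)=\Lambda(a)+i\omega c-\tfrac12\sigma^2\omega^2+O(|\omega|^3).$$

For some $\omega_0>0$ and $M<\infty$, this gives

$$\widehat m_n(s/\sqrt n)\to h_a(x)e^{-\sigma^2s^2/2}\quad(s\in\mathbb R),\qquad|\widehat m_n(\omega)|\le Me^{-n\sigma^2\omega^2/4}\quad(|\omega|\le\omega_0).\tag{11}$$

(i) By (11) and Lévy's continuity theorem, both $m_n(\mathbb R)$ and $m_n((-\sqrt n,0))$ have finite positive limits. For large $n$, (10) gives

$$e^{-|a|\sqrt n}m_n((-\sqrt n,0))\le e^{nI(c)}\mathsf P_x\{c_0<\phi_n<c\}\le e^{nI(c)}\mathsf P_x\{\phi_n\le c\}\le m_n(\mathbb R).$$

Taking logarithms and dividing by $n$ proves (i).

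(ii) Let $\kappa(\omega):=(1-|\omega|)_+^2$, and

$$q(y):=\int\kappa(\omega)e^{i\omega y}\,d\omega=\frac{4(y-\sin y)}{y^3},\qquad q(0)=\tfrac23.$$

The function $q$ is continuous and strictly positive, and $q(y)\sim4/y^2$ as $|y|\to\infty$. For each $\theta\in\mathbb R$,

$$\sqrt n\int e^{i\theta y}q(y)\,m_n(dy)=\sqrt n\int\kappa(\omega-\theta)\,\widehat m_n(\omega)\,d\omega\ \longrightarrow\ \frac{\sqrt{2\pi}}{\sigma}\,h_a(x)\,\kappa(\theta).$$

To verify the limit, split the integral at $|\omega|=\omega_0$. The outer part tends to zero by Lemma 2.5, since $\kappa$ has compact support. In the inner part, substitute $\omega=s/\sqrt n$ and use (11) with dominated convergence.

By Fourier inversion the limit equals $\gamma\int e^{i\theta y}q(y)\,dy$, where $\gamma:=h_a(x)/(\sigma\sqrt{2\pi})$. Lévy's theorem now shows that the finite measures $\sqrt n\,q(y)\,m_n(dy)$ converge weakly to $\gamma q(y)\,dy$. The function $e^{|a|y}\mathbb I\{y\le0\}/q(y)$ is bounded, and is continuous except at the origin. Integrating it against these measures gives

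$$\sqrt n\int_{(-\infty,0]}e^{|a|y}\,m_n(dy)\to\frac{\gamma}{|a|}.$$

By (10), this is (ii) with the bounded, strictly positive function

$$g_c=\frac{h_a}{|a|\sqrt{\Lambda''(a)}}.\qquad\square$$

**3. Conclusions.** The one-sided asymptotics of [13] follow from the qualitative ergodic theorems (2), applied over a time horizon of order $1/|a|$. The Lyapunov function enters only in Proposition 2.1, as a way to verify (M).

Condition (M) is in fact strictly weaker than the hypotheses of [13]. Consider the positive recurrent chain on $\mathbb Z$ with $P(0,0)=\frac12$ and, for $j\ge1$,

$$P(0,-j)=2^{-j-1},\qquad P(-j,0)=P(-j,j)=\tfrac12,\qquad P(j,j-1)=1.$$

Let $F$ be the centered indicator of the positive integers. It is nondegenerate, since $F(0)\neq0$ and $P(0,0)>0$. For small $r>0$ we have $C_F(r)=\{x\le0\}$, which is small, so (M) holds. On the other hand, a small set contains only finitely many positive states. Any solution of (V3) therefore has $V(j)\to\infty$, and so $V(-j)\ge\frac12V(j)-b\to\infty$. Hence no $C_F(r)$ with $r>0$ lies in a sublevel set of $V$.
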